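\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ud}{\underline d}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Var}{\operatorname{Var}}

\title{Stochastic areas of automorphic forms, maximal flats,\\ and a $t^{3/4}$ law in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time law of the stochastic area of every closed two-form on every compact locally symmetric space of non-compact type. There are exactly two regimes, and the cohomology class of the form decides between them. In the first, the area is Gaussian of order $t^{1/2}$, as was known for invariant K\"ahler forms. In the second, which comes from factors of rank two, it has order $t^{3/4}$ and an explicit non-Gaussian limit. For irreducible spaces, the characteristic function of this limit is a series over the zeros of the derivative of the Airy function. The proof moves the Brownian path into a maximal flat, where the form behaves at large scale like a white noise whose intensity we compute exactly.
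\end{abstract}

\tableofcontents

\section{Introduction}

We begin by recalling what is known about stochastic areas on symmetric spaces, and why the known arguments stop at invariant forms. The results and the plan of the proof come next.

\subsection*{Context}

Let $(w_t)_{t\ge0}$ be a Brownian motion on a complete simply connected manifold $X$ of non-positive curvature, and let $\omega=d\eta$ be a closed two-form. The stochastic area of $\omega$ is its flux between the path and the geodesic chord:
\begin{equation}\label{area}
A_t=A_t(\omega)=\int_{w[0,t]}\eta-\int_{[w_0,w_t]}\eta .
\end{equation}
It does not depend on the primitive $\eta$. Its long-time behavior is known in the following symmetric situations.

\begin{itemize}
\item $X=\R^2$ with its area form. Then $A_t$ has order $t$, and its law was found by L\'evy \cite{Levy}.
\item $X=\mathbb CH^n$ with its K\"ahler form. Baudoin and Wang \cite{BW} proved that $A_t/\sqrt t$ is asymptotically Gaussian.
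\item $X=HG_{n,k}=\mathbf U(n-k,k)/\mathbf U(n-k)\mathbf U(k)$ with its K\"ahler form. Baudoin, Demni and Wang \cite{BDW} obtained a Gaussian limit at the same scale for every rank $k$, and deduced a winding theorem in $\mathbf U(n-k,k)$.
\item $X$ is any irreducible Hermitian symmetric space of non-compact type, with its K\"ahler form. The Gaussian limit is due to Baudoin and Reber \cite{BR}.
\end{itemize}

Quaternionic, octonionic and compact analogues are treated in \cite{Book,Reber}. These results rest on the invariance of $\omega$ under a transitive group, which reduces the problem to a radial diffusion. The absence of a general theory is pointed out in \cite{BR}.

The winding theorem of \cite{BDW} is compared there with the work of Guivarc'h and Le Jan \cite{GL} on windings of modular forms. This leads one to ask for the stochastic area of an automorphic form, that is, of a closed form which is only invariant under a lattice $\Gamma$. There is then no radial reduction. Nor does the usual theory of additive functionals apply, since $A_t$ is additive only up to the flux of $\omega$ through a geodesic triangle. If these fluxes are bounded, one is close to the central limit theorem for quasimorphisms of Bj\"orklund and Hartnick \cite{BH}. But for irreducible lattices of higher rank, Burger and Monod \cite{BM} showed that the only bounded classes of degree two are the invariant ones. We know of no earlier limit theorem for the other classes. It turns out that their areas are not Gaussian.

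\subsection*{Main results}

Let $X=G/K$ be a symmetric space of non-compact type, where $G$ is the identity component of the isometry group, and let $M=\Gamma\backslash X$ be a compact manifold. Passing to a finite cover does not affect \eqref{area}, so we assume that
\[
M=\prod_jM_j,\qquad M_j=\Gamma_j\backslash X_j,\qquad X_j=G_j/K_j,
\]
with $\Gamma_j$ an irreducible lattice in $G_j$. A \emph{rank two factor} $P$ of $M$ is one of the following, and carries a space $\mathcal H_P$ of harmonic two-forms.
\begin{itemize}
\item $P=M_j$, where $X_j$ has rank two. Then $\mathcal H_P$ consists of the harmonic two-forms on $M_j$ which are orthogonal to the $G_j$-invariant ones.
\item $P=M_j\times M_k$, $j<k$, where $X_j$ and $X_k$ have rank one. Then $\mathcal H_P$ is spanned by the products of a harmonic one-form on $M_j$ with a harmonic one-form on $M_k$.
\end{itemize}
For a closed two-form $\omega$ on $M$, let $\omega_P$ be its orthogonal projection on $\mathcal H_P$. It depends only on the cohomology class of $\omega$. Let $\fa_P$, $\fa_P^+$, $W_P$, $\rho_P$ be the Cartan subspace, the Weyl chamber, the Weyl group and the half-sum of positive roots of $P$. Let $\nu_P\in\fa_P$ be a unit vector orthogonal to $\rho_P$, and set
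\begin{equation}\label{constants}
c_P=|W_P|\int_{\fa_P^+}e^{-2\langle\rho_P,H\rangle}dH,\qquad
\kappa_P=c_P\,|\rho_P|\,\|\omega_P\|^2 .
\end{equation}

In Section 2 we prove estimates which allow us to replace the Brownian path by a Euclidean Brownian path with drift $\rho$ inside a maximal flat. In a two-dimensional flat, this path and its chord enclose a region of length about $t$ and width about $\sqrt t$.

In Section 3 we show that at large scale $\omega_P$ restricts to a white noise on the flat. The main difficulty is to rule out a zero intensity, which does occur for exact forms. Theorem \ref{variance} settles this by an exact formula, valid in every rank. In rank two it says that the intensity is $c_P\|\omega_P\|^2$.

Section 4 combines these results into the following classification. We call $w$ \emph{stationary} if the projection of $w_0$ is uniformly distributed on $M$.

\begin{theorem}\label{main}
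Let $\omega$ be a non-zero smooth closed two-form on $M$, and let $w$ be stationary. The following convergences hold in distribution as $t\to+\infty$.
\begin{enumerate}
\item[(i)] If $\omega_P\ne0$ for some rank two factor $P$, then
\[
\frac{A_t}{t^{3/4}}\to
\Big(\sum_P\kappa_P\int_0^1|\langle b_s,\nu_P\rangle|\,ds\Big)^{1/2}\,\mathcal N ,
\]
where $b$ is a standard Brownian bridge in the Cartan subspace of $X$ and $\mathcal N$ is an independent standard Gaussian variable.
\item[(ii)] Otherwise, $A_t/\sqrt t\to\mathcal N(0,\sigma^2)$ for some $0<\sigma<\infty$.
\end{enumerate}
Moreover, (i) holds for every fixed starting point, and so does (ii) if $\omega$ is harmonic.
\end{theorem}

For irreducible spaces this gives an asymptotic counterpart of L\'evy's formula.

\begin{corollary}\label{airy}
Assume that $\Gamma$ is irreducible. Case (i) occurs if and only if $X$ has rank two and the class of $\omega$ contains no $G$-invariant form. In that case, with $\kappa=\kappa_M$ and $\lambda\ne0$,
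\[
\lim_{t\to+\infty}\E\big(e^{i\lambda A_t/t^{3/4}}\big)
=\sqrt{\frac\pi2}\,(\kappa\lambda^2)^{1/3}\sum_{j\ge1}\frac1{a_j}
\exp\Big(-\frac{a_j}2(\kappa\lambda^2)^{2/3}\Big),
\]
where $-a_1>-a_2>\cdots$ are the zeros of $\mathrm{Ai}'$.
\end{corollary}

Thus, among the Grassmannians $HG_{n,k}$, $k\le n-k$, of \cite{BDW}, the new regime appears exactly for $k=2$; see Example \ref{grass}. We do not treat non-compact quotients.

\subsection*{Notations}

\begin{itemize}
\item Brownian motions have generator $\frac12\Delta$. Line integrals along them are Stratonovich integrals, and $\theta_s$ is the time shift.
\item Forms are real, and forms on $M$ are identified with their lifts to $X$. A wedge product of orthonormal covectors has length one, and $\|\alpha\|^2$ is the mean value of $|\alpha|^2$ over $M$.
\item $o=K$ is the origin of $X$, and $\mathfrak p=T_oX$. The symbols $\fa,\fa^+,W,\rho$ refer to $X$, with an index $j$ when they refer to $X_j$. Roots are counted with multiplicity, and $\fa$ is identified with $\fa^*$ by the metric.
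\item $d_j$ is the distance between the projections on $X_j$, and $\ud=\min_jd_j$.
\item $Y=\Gamma\backslash G=\prod_jY_j$ carries its invariant probability measure $m$. Joint cumulants under $m$ are denoted by $\cum$.
\item The constants $C$ may change from line to line and never depend on $t$.
\end{itemize}

\section{Brownian motion on compact locally symmetric spaces}

\subsection{Random translates of a form}

Let $y$ be a Brownian motion on $X$ started at $o$. Let $g$ be independent of $y$ and uniformly distributed in a fundamental domain of $\Gamma$ in $G$, so that $x=\Gamma g$ has law $m$. Then $w=gy$ is stationary. For a form $\alpha$ on $M$, put $\alpha^x=g^*\alpha$. The area of $\omega$ along $w$ is the area along $y$ of the independent random form $\omega^x$.

The \emph{coefficients} of a $p$-form $\alpha$ are the functions $\phi(x)=\alpha^x(v_1,\dots,v_p)$, where the $v_i$ are unit vectors at $o$. They form a bounded subset of $C^\infty(Y)$, and
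\[
\alpha^x(hv_1,\dots,hv_p)=\phi(xh),\qquad h\in G.
\]
We call $\alpha$ \emph{centered} if its coefficients have mean zero. The average $\int\alpha^xdm(x)$ is the orthogonal projection of $\alpha$ on the invariant forms. There are no non-zero invariant one-forms. Hence one-forms, exact two-forms and the elements of $\mathcal H_P$ are centered.

We shall use two facts about the stationary process. First, $A_s$ is a functional of the projected path in $M$, and
\begin{equation}\label{centered}
\sup_{s\le L}\E(A_s^2)<\infty\quad\text{for all }L,\qquad \E(A_s)=0 .
\end{equation}
For the bound, take the primitive given by the radial homotopy from $w_0$. Its integral on the chord vanishes, it grows at most exponentially together with its divergence, and $d(w_0,w_s)$ has Gaussian tails. The mean vanishes because time reversal preserves the law of the projected path and changes the sign of $A_s$.

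Second, let $\xi_1,\xi_2,\dots$ be centered functionals of the projected path on successive non-overlapping time intervals of length at least $1/2$. By the spectral gap of $M$, the correlation of $\xi_i$ and $\xi_k$ is at most $Ce^{-|i-k|/C}$ in absolute value. Therefore
\begin{equation}\label{gap}
\Big\|\sum_i\xi_i\Big\|_2^2\le C\sum_i\|\xi_i\|_2^2 ,
\end{equation}
where $C$ depends only on $M$.

\subsection{An auxiliary lemma}

Our dynamical input is the theorem of Bj\"orklund, Einsiedler and Gorodnik \cite[Theorem 1.1]{BEG}, whose spectral gap hypothesis holds for irreducible lattices by \cite{KeSa}. If $\Gamma$ is irreducible, then for each $q\ge2$ there are $l,C$ and $\delta>0$ such that, for all $\phi_i\in C^\infty(Y)$ and $g_i\in G$,
\begin{equation}\label{mixing}
\Big|m\Big(\prod_{i=1}^q\phi_i(\cdot\,g_i)\Big)-\prod_{i=1}^qm(\phi_i)\Big|
\le Ce^{-\delta\min_{i\ne k}d(g_io,g_ko)}\prod_{i=1}^q\|\phi_i\|_{C^l}.
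\end{equation}

We also use the Leonov--Shiryaev formula \cite{LS}. Suppose that each of $q$ random variables is a product of several terms. Their joint cumulant is then a sum over the partitions of the set of all terms whose blocks connect the $q$ variables. Each partition contributes the product of the joint cumulants of its blocks.

The first part of the next lemma is the clustering argument of Bj\"orklund and Gorodnik \cite{BG}.

\begin{lemma}\label{cumulants}
For $q\ge2$ there are $l,C$ and $\delta>0$ with the following property. Put $z_i=g_io$ and $\mathcal C=\cum(\phi_1(\cdot\,g_1),\dots,\phi_q(\cdot\,g_q))$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is irreducible, then $|\mathcal C|\le Ce^{-\delta\max_{i,k}d(z_i,z_k)}\prod_i\|\phi_i\|_{C^l}$.
\item[(b)] In general, with $\mathcal T$ running over the trees on $\{1,\dots,q\}$,
\[
|\mathcal C|\le C\Big(\sum_{\mathcal T}\prod_{\{i,k\}\in\mathcal T}e^{-\delta\,\ud(z_i,z_k)}\Big)\prod_i\|\phi_i\|_{C^l}.
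\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Normalize $\|\phi_i\|_{C^l}=1$. Let $D>0$ be the largest mutual distance, and let $0<\epsilon<1/2$. One of the intervals $(\epsilon^{a+1}D,\epsilon^aD]$, $1\le a\le q^2$, contains none of the mutual distances. The relation $d(z_i,z_k)\le\epsilon^{a+1}D$ is then an equivalence relation with at least two classes.

A product of variables from the class of $i$ has the form $\phi(\cdot\,g_i)$ with $\|\phi\|_{C^l}\le Ce^{C\epsilon^{a+1}D}$. By \eqref{mixing}, the moment of any subfamily therefore factorizes over the classes, up to an error
\[
C\exp\big((C\epsilon-\delta)\epsilon^aD\big).
\]
Fix $\epsilon<\delta/(2C)$. The cumulant is a polynomial in these bounded moments, and it vanishes when they factorize. This proves (a), with a smaller $\delta$.

(b) Suppose first that each $\phi_i$ is a product of functions on the $Y_j$, and apply the Leonov--Shiryaev formula. By independence, only blocks contained in a single $Y_j$ contribute, and (a) bounds their cumulants. Since the blocks connect the indices, there is a tree each of whose edges joins two indices appearing in one block. This gives the bound, with $\delta/q$ in place of $\delta$. A general smooth function is a series of such products, by expansion in Laplace eigenfunctions on the compact manifolds $Y_j$. The sum of the $C^l$ norms of the terms is controlled by a higher norm of the function, so (b) follows by multilinearity after increasing $l$.
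\end{proof}

\subsection{Polygons and the asymptotic flat}

For large $t$, set
\[
T=\lceil t\rceil,\qquad t_i=it/T,\qquad R=t^{1/20}.
\]
A sequence $z=(z_0,\dots,z_T)$ in $X$ is a \emph{track} if, for a constant $\Lambda$ independent of $t$,
\[
d(z_i,z_{i+1})\le\Lambda R,\qquad \ud(z_i,z_k)\ge\Lambda^{-1}|i-k|-\Lambda R .
\]
Moving each point by $O(R)$ gives a track with a larger constant. The points which cut $[z_0,z_T]$ into $T$ equal parts also form a track, because geodesics project to geodesics in each $X_j$. Given a closed two-form $\alpha$, we write $\Fl^x(z)$ for the flux of $\alpha^x$ through the closed geodesic polygon with successive vertices $z_i$.

\begin{lemma}\label{tracks}
(a) To each point $z$ of one or two tracks, attach a function
\[
F_z(x)=\int\phi_a(xh_a)\,\mu_z(da).
\]
Assume that $\mu_z$ has total variation at most $\Lambda$, that $d(h_ao,z)\le\Lambda R$, and that the $\phi_a$ lie in a fixed bounded subset of $C^\infty(Y)$. Then the cumulant of order $q\ge2$ of $\sum_zF_z$ is $O(tR^{q-1})$.

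(b) Let $\alpha$ be a centered closed two-form, and let $z,z'$ be tracks with $d(z_i,z_i')\le\Lambda R$ for all $i$. Then, for every $q<\infty$,
\[
\|\Fl^x(z)-\Fl^x(z')\|_{L^q(m)}\le C_qR^3\sqrt t=C_q\,t^{13/20}.
\]
\end{lemma}

\begin{proof}
(a) For any $z^*\in X$, any $j$ and any $s\ge0$, at most $C(s+R)$ points of a track satisfy $d_j(z^*,z_i)\le s+\Lambda R$. Hence
\[
\sum_z\int e^{-\delta\,\ud(z^*,h_ao)}\,|\mu_z|(da)\le CR
\]
uniformly in $z^*$. Expand the cumulant, apply Lemma \ref{cumulants}(b), and integrate the leaves of each tree one at a time. The last vertex contributes $O(t)$.

(b) The difference is the flux through the ribbon between the two broken lines, minus the flux through the ribbon between their chords. By convexity of the distance, corresponding points of the chords are also within $\Lambda R$ of each other. Each ribbon thus consists of $T$ geodesic quadrilaterals of diameter $O(R)$ placed along a track.

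In non-positive curvature, the geodesic cone over a segment has area at most the length of the segment times its largest distance to the apex. Each quadrilateral is therefore spanned by two cones of area $O(R^2)$. By (a), the flux through a ribbon, divided by $R^2$, has cumulants $O(tR^{q-1})$ for $q\ge2$. Its mean is zero because $\alpha$ is centered. Its moment of even order $q$ is then a sum over partitions with at most $q/2$ blocks, and is $O(t^{q/2}R^q)$.
\end{proof}

We now recall the horospherical description of Brownian motion; see \cite{MM}. Let $\bar N$ be the nilpotent group associated with the negative roots, and write $y_t=h_to$, where $h_t=n_te^{H_t}\in\bar Ne^{\fa}$. The process $h$ has independent stationary increments $h_s^{-1}h_t$, and
\[
H_t=B_t+t\rho,\qquad dn_t=n_t\circ\Ad(e^{H_t})\,dB_t' ,
\]
where $B$ and $B'$ are independent standard Brownian motions in $\fa$ and in $\bar{\mathfrak n}$. The projection $ne^Ho\mapsto H$ is $1$-Lipschitz in each factor. Put $\epsilon_0=\frac12\min_j|\rho_j|$.

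\begin{lemma}\label{flat}
The limit $n_\infty=\lim n_t$ exists almost surely. Let $\hat y_s=n_\infty e^{H_s}o$, and let $\mathcal G_t$ be the event
\begin{align*}
d(y_s,\hat y_s)&\le R&&\text{for all }s\in\{t_0,\dots,t_T\}\cup(\mathbb N\cap[0,t]),\\
|B_u-B_v|&\le R+\epsilon_0|u-v|&&\text{for all }u,v\in[0,t].
\end{align*}
Then $\mathbb P(\mathcal G_t)\to1$. On $\mathcal G_t$, both $(y_{t_i})$ and $(\hat y_{t_i})$ are tracks with a deterministic constant.
\end{lemma}

\begin{proof}
Let $\mathcal J=\sum_{\gamma>0}\int_0^\infty e^{-2\gamma(H_s)}ds$, the sum being over the positive roots. Each integral has an inverse gamma law \cite{Duf}, so $\mathcal J$ has a finite moment of some positive order. In the adjoint representation, $n_t$ is a finite sum of iterated integrals, by nilpotency. Conditionally on $H$ these integrals converge, and $\E(\|n_\infty\|^2\mid H)\le C(1+\mathcal J)^C$. Since $d(o,no)\le C\log(2+\|n\|)$, the variable $d(o,n_\infty o)$ has an exponential tail.

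By stationarity of the increments, $d(y_s,\hat y_s)=d(o,e^{-H_s}n_s^{-1}n_\infty e^{H_s}o)$ has this same law for every $s$. The variable
\[
\sup_{u\in[0,1],\,v\ge u}\big(|B_v-B_u|-\epsilon_0(v-u)\big)
\]
also has an exponential tail. A union bound gives $\mathbb P(\mathcal G_t)\to1$. Finally, on $\mathcal G_t$ we have $d(\hat y_{t_i},\hat y_{t_{i+1}})\le R+C$ and $d_j(\hat y_u,\hat y_v)\ge\epsilon_0|u-v|-R$.
\end{proof}

\section{Large-scale behavior and distribution of integrals over flats}

\subsection{An exact formula for the variance}

Let $r$ be the rank of $X$, and fix an orthonormal basis $u_1,\dots,u_r$ of $\fa$. For an $r$-form $\alpha$, put $f(x)=\alpha^x(u_1,\dots,u_r)$. The restriction of $\alpha^x$ to the flat $H\mapsto e^Ho$ is then $f(xe^H)\,dH$.

\begin{theorem}\label{variance}
Let $\Gamma$ be irreducible, and let $\alpha$ be a centered harmonic $p$-form on $M$. If $p=r$, then
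\begin{equation}\label{formula}
\int_{\fa}\int_Yf(xe^H)f(x)\,dm(x)\,dH
=\Big(|W|\int_{\fa^+}e^{-2\langle\rho,H\rangle}dH\Big)\,\|\alpha\|^2 .
\end{equation}
If $p<r$, then $\alpha=0$.
\end{theorem}

\begin{remark}
The last assertion is the classical vanishing theorem of Borel--Wallach \cite{BoWa} and Zuckerman \cite{Zu}; it comes out of the same computation. In rank one, \eqref{formula} is the known relation between the geodesic and Brownian variances of a harmonic one-form. Le Jan \cite{LeJan} compared these variances by calculus along the stable foliation, which is also our starting point.
\end{remark}

\begin{proof}
\emph{Step 1: integration by parts.} Let $N$ be the nilpotent group associated with the positive roots, and let $S=e^{\fa}N$. Its Lie algebra $\fs=\fa\oplus\mathfrak n$ is identified with $\mathfrak p=T_oX$. We work with differential forms along the $S$-orbits in $Y$, that is, with elements of $C^\infty(Y,\Lambda\fs^*)$, and we put $(\beta,\gamma)=\int\langle\beta,\gamma\rangle dm$. Elements of $\fa$ define constant one-forms, which are closed because they vanish on $[\fs,\fs]$. The map $s\mapsto gso$ is an isometry from $S$ onto $X$, so $\alpha$ is closed and co-closed along every orbit.

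A left-invariant field $Z\in\fs$ preserves $m$, while its Riemannian divergence along the orbits is $-\operatorname{tr}(\operatorname{ad}Z|_{\fs})=-2\langle\rho,Z\rangle$. Thus
\[
\int\operatorname{div}V\,dm=-2\int\langle\rho,V\rangle\,dm
\]
for every field $V$ tangent to the orbits. Since $\alpha$ is co-closed, $\langle d\beta,\alpha\rangle=\operatorname{div}V$, where $\langle\ell,V\rangle=\langle\ell\wedge\beta,\alpha\rangle$ for all covectors $\ell$. Consequently
\begin{equation}\label{ibp}
(d\beta,\alpha)=-(2\rho\wedge\beta,\alpha).
\end{equation}

For $H\in\overline{\fa^+}$, let $\alpha_H$ be the pullback of $\alpha$ by $x\mapsto xe^H$. Its value at $x$ is $\alpha(xe^H)$ composed with $\Ad(e^{-H})|_{\fs}$. On $\mathfrak p$ this last operator reads
\[
\exp\big(-\sqrt{(\operatorname{ad}H)^2}\,\big).
\]
It is a contraction, and it commutes with every $k\in K$ which fixes $H$. Since $\alpha$ is centered, \eqref{mixing} shows that all the pairings between $\alpha_H$ and $\alpha$ below decay exponentially in $|H|$.

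\emph{Step 2: symmetry on the faces of the chamber.} Let $e_1,\dots,e_r$ generate the edges of $\overline{\fa^+}$. For $I=\{i_1<\dots<i_k\}$ put
\[
\fa_I=\operatorname{span}(e_i:i\in I),\qquad e_I=e_{i_1}\wedge\dots\wedge e_{i_k},\qquad
\iota_I=\iota_{e_{i_k}}\cdots\iota_{e_{i_1}} ,
\]
so that $\iota_I$ is the adjoint of $e_I\wedge\cdot$. With $H=\sum_{i\in I}s_ie_i$, define
\[
J_I=\frac1{|e_I|^2}\int_{\R_+^I}(\iota_I\alpha_H,\iota_I\alpha)\,ds,\qquad J_\emptyset=\|\alpha\|^2 .
\]
We claim that if $\lambda$ is a sum of terms $\lambda_0\wedge u$, with $\lambda_0\in\Lambda^{k-1}\fa_I$ and $u\in\fa$, then
\begin{equation}\label{face}
\int_{\R_+^I}(\lambda\wedge\iota_I\alpha_H,\alpha)\,ds=\langle\lambda,e_I\rangle\,J_I .
\end{equation}
For $I=\emptyset$ and scalar $\lambda$ this identity is trivial.

Let $k_0\in K$ fix $\fa_I$ pointwise. By Step 1, both $\alpha$ and $\iota_I\alpha_H$ are equivariant under $x\mapsto xk_0$. This change of variable shows that the left side of \eqref{face} is unchanged when $u$ is replaced by $\Ad(k_0)u$. Now average over the subgroup of $W$ generated by the reflections in the walls containing $\fa_I$. Its fixed space is exactly $\fa_I$, so $u$ is replaced by its orthogonal projection on $\fa_I$. This replaces $\lambda$ by $\langle\lambda,e_I\rangle|e_I|^{-2}e_I$, and \eqref{face} follows.

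\emph{Step 3: recursion over the faces.} Relabel the edges so that $I=\{1,\dots,k\}$, where $1\le k\le\min(r,p+1)$. The form $\alpha_H$ is closed, and its Lie derivative along $e_i$ is $\partial_{s_i}\alpha_H$. Cartan's formula gives
\[
d\,\iota_I\alpha_H=\sum_{i=1}^k(-1)^{k-i}\,\partial_{s_i}\,\iota_{I\setminus i}\,\alpha_H .
\]
Take $\lambda\in\Lambda^{k-1}\fa_I$ and apply \eqref{ibp} to $\beta=\lambda\wedge\iota_I\alpha_H$, which is zero if $k=p+1$. We obtain
\[
\sum_{i=1}^k(-1)^{k-i}\,\partial_{s_i}(\lambda\wedge\iota_{I\setminus i}\,\alpha_H,\alpha)
=-(\lambda\wedge2\rho\wedge\iota_I\alpha_H,\alpha).
\]
Integrate over $\R_+^I$. The $i$-th term on the left leaves an integral over the face $s_i=0$. Formula \eqref{face} for $I\setminus i$ applies to it, since $\fa_{I\setminus i}$ has codimension one in $\fa_I$. Formula \eqref{face} for $I$ applies to the right side. Hence
\begin{align*}
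\sum_{i=1}^k(-1)^{k-i}\langle\lambda,e_{I\setminus i}\rangle J_{I\setminus i}
&=\langle\lambda\wedge2\rho,e_I\rangle J_I\\
&=\sum_{i=1}^k(-1)^{k-i}\langle\lambda,e_{I\setminus i}\rangle\,2\langle\rho,e_i\rangle J_I .
\end{align*}
The $e_{I\setminus i}$ form a basis of $\Lambda^{k-1}\fa_I$, and $\lambda$ is arbitrary. Therefore $J_{I\setminus i}=2\langle\rho,e_i\rangle J_I$, and by induction
\begin{equation}\label{recursion}
\|\alpha\|^2=J_I\prod_{i\in I}2\langle\rho,e_i\rangle .
\end{equation}

If $p<r$, take $|I|=p+1$. Then $J_I=0$, so $\alpha=0$. If $p=r$, take $I=\{1,\dots,r\}$. Then $\iota_I\alpha_H=\pm|e_I|f(\cdot\,e^H)$, and \eqref{recursion} becomes
\[
\int_{\R_+^r}(f(\cdot\,e^H),f)\,ds=\|\alpha\|^2\int_{\R_+^r}e^{-2\langle\rho,H\rangle}ds .
\]
We may replace $ds$ by $dH$ on both sides. Finally, $f(xk_0)=\pm f(x)$ when $k_0\in K$ normalizes $\fa$, so $(f(\cdot\,e^H),f)$ is $W$-invariant. Summing over the chambers gives \eqref{formula}.
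\end{proof}

\subsection{Decomposition of a closed two-form}

Let $E_j$ denote integration over $Y_j$. Every function $\phi$ on $Y$ is the sum, over the sets $I$ of irreducible factors, of its components
\[
\phi_I=\prod_{j\in I}(1-E_j)\prod_{j\notin I}E_j\,\phi .
\]
We write $X_I=\prod_{j\in I}X_j$.

\begin{proposition}\label{decomposition}
Every closed two-form on $M$ can be written
\[
\omega=\omega_b+d\beta+\sum_P\omega_P ,
\]
with the following properties.
\begin{enumerate}
\item[(a)] The form $\omega_b$ is closed, and its fluxes through the geodesic triangles of $X$ are bounded.
\item[(b)] $\beta$ is a one-form on $M$ whose coefficients satisfy $\phi_I=0$ unless $X_I$ has rank at least two. If $\omega$ is harmonic, then $\beta=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the Hodge decomposition and the K\"unneth formula. By Theorem \ref{variance}, a factor $M_j$ of rank at least two has no non-zero harmonic one-form. If its rank is at least three, all its harmonic two-forms are invariant. So the harmonic part of $\omega-\sum_P\omega_P$ is the sum of an invariant form and of forms pulled back from rank one factors. We put these terms in $\omega_b$.

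Let $d\beta_0$ be the exact part. For each rank one factor $M_j$, average the coefficients of $\beta_0$ over all the $Y_k$, $k\ne j$. As $K_k$ fixes no non-zero covector of $X_k$, the averages are the coefficients of a one-form $\beta_j$ on $M_j$. Add the $d\beta_j$ to $\omega_b$, and set $\beta=\beta_0-\sum_j\beta_j$. This gives (b).

An invariant two-form is a combination of the K\"ahler forms of the Hermitian factors of $X$, and their fluxes through triangles are bounded \cite{DT,CO}. In rank one the curvature is at most a negative constant, so geodesic cones over segments have bounded area. This gives (a).
\end{proof}

\subsection{Convergence to a white noise}

On $\fa_P$ we use the orthonormal coordinates $H(u,v)=u\rho_P/|\rho_P|+v\nu_P$. Let $f_P$ be the coefficient of $\omega_P$ in this basis. Its correlation function is integrable on $\fa_P$, and
\begin{equation}\label{intensity}
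\int_{\fa_P}\big(f_P(\cdot\,e^H),f_P\big)\,dH=c_P\|\omega_P\|^2 .
\end{equation}
For irreducible $P$ this is Theorem \ref{variance}. For a product it follows from the rank one case by polarization and Fubini's theorem. For $\Psi\in L^2(\R^2)$, define
\[
\mathcal W_{P,t}(\Psi)(x)=t^{-3/4}\int_{\R^2}\Psi\Big(\frac u{t|\rho_P|},\frac v{\sqrt t}\Big)
f_P\big(xe^{H(u,v)}\big)\,du\,dv .
\]
By Young's inequality this makes sense in $L^2(m)$, and
\begin{equation}\label{young}
\|\mathcal W_{P,t}(\Psi)\|_{L^2(m)}\le C\|\Psi\|_2 .
\end{equation}

\begin{proposition}\label{noise}
For fixed $\Psi_P\in L^2(\R^2)$, the variables $\mathcal W_{P,t}(\Psi_P)$ converge jointly, under $m$, to independent centered Gaussian variables with variances $\kappa_P\|\Psi_P\|_2^2$.
\end{proposition}

\begin{proof}
By \eqref{young} we may assume that the $\Psi_P$ are continuous with compact support. The means vanish. The variances converge to the stated values by \eqref{intensity} and dominated convergence. If $P\ne P'$, some $Y_j$ occurs in only one of the two variables, and integration over it shows that their covariance is zero. It remains to prove that, before normalization, the joint cumulants of order $q\ge3$ are $o(t^{3q/4})$.

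An irreducible $P$ gives a variable which is independent of all the others. By Lemma \ref{cumulants}(a), its cumulants are bounded by a constant times the area of the domain of integration. They are thus $O(t^{3/2})$, which suffices.

For $P=M_j\times M_k$, the integrand is a finite sum of products of two centered terms, one on $Y_j$ and one on $Y_k$. These are translated by $e^{s\rho_j}$ and $e^{s'\rho_k}$, and on the domain of integration
\begin{equation}\label{tube}
|s|,|s'|\le Ct,\qquad |s-s'|\le C\sqrt t .
\end{equation}
Apply the Leonov--Shiryaev formula to $q$ such products, possibly with different $P$. A contributing block has at least two terms, all on the same $Y_j$. So there are at most $q$ blocks.

Choose one parameter in each block, and fix the differences between it and the other parameters of that block. Since the blocks connect the $q$ products, \eqref{tube} confines the first chosen parameter to an interval of length $O(t)$, and then each of the others in turn to an interval of length $O(\sqrt t)$. The differences are finally integrated against the exponential bounds of Lemma \ref{cumulants}(a). The total is $O(t^{(q+1)/2})$, and $(q+1)/2<3q/4$ for $q\ge3$.
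\end{proof}

\section{Generalized stochastic areas and asymptotic windings}

The process $w=gy$ is stationary until Section \ref{start}.

\subsection{Limit theorem in the Gaussian regime}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Here $\omega=\omega_b+d\beta$, so that
\[
A_t=Q_t-\chi_t,\qquad Q_t=A_t(\omega_b)+\int_{w[0,t]}\beta,\qquad \chi_t=\int_{[o,y_t]}\beta^x .
\]

\emph{Step 1: approximation of $Q_t$ by a sum.} We use a dyadic argument, in the spirit of \cite{MS}. The defects $Q_{s+u}-Q_s-Q_u\circ\theta_s$ are bounded by Proposition \ref{decomposition}(a), and centered by time reversal. Cut $[0,kL]$ into $k$ intervals of integer length $L$, and merge neighbours in pairs until one interval is left. The $a$-th round creates at most $2^{1-a}k$ defects, on non-overlapping intervals. By \eqref{gap},
\[
\Big\|Q_{kL}-\sum_{0\le i<k}Q_L\circ\theta_{iL}\Big\|_2\le C\sum_{a\ge1}\sqrt{2^{-a}k}\le C\sqrt k ,
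\]
with $C$ independent of $L$.

Next, approximate $Q_L$ in $L^2$ by a centered variable $\Phi=\varphi(w_0,w_{s_1},\dots,w_{s_n})$, $s_i\le L$. Here $\varphi$ is smooth, invariant under the diagonal action of $\Gamma$, and constant outside a set which is compact modulo $\Gamma$. Using \eqref{centered} and \eqref{gap}, for every $\epsilon>0$ we can choose $L$ and $\Phi$ such that
\begin{equation}\label{approx}
\limsup_{t\to\infty}\frac{\|Q_t-S_t\|_2}{\sqrt t}\le\epsilon,\qquad
S_t=\sum_{0\le i<\lfloor t/L\rfloor}\Phi\circ\theta_{iL}.
\end{equation}
We have $\Phi\circ\theta_{iL}=\phi_i(xh_{iL})$, where $\phi_i$ depends only on the increments of $h$ over $[iL,(i+1)L]$. The $\phi_i$ are i.i.d.\ and lie in a deterministic bounded subset of $C^\infty(Y)$.

\emph{Step 2: conditional variances.} We freeze $y$ and integrate over $x$. For each lag $k\ge0$, the covariances under $m$ of $\phi_i(\cdot\,h_{iL})$ and $\phi_{i+k}(\cdot\,h_{(i+k)L})$ form a stationary ergodic sequence in $i$. By Lemma \ref{cumulants}(b), their expected absolute value is at most $C\,\E(e^{-\delta\ud(o,y_{kL})})$. This is summable in $k$, because $H$ has a non-zero drift in every factor. By the ergodic theorem, $t^{-1}\Var_m(S_t)$ converges in $L^1$ to a constant.

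Write $y_t=k_te^{tZ_t}o$, with $k_t\in K$ and $Z_t\in\overline{\fa^+}$. The $\overline{\fa^+}$-valued distance is Lipschitz in both points, so $Z_t\to\rho$ in probability by Lemma \ref{flat}. With $\beta_Z(x)=\beta^x_o(Z)$, we have
\[
\chi_t=\int_0^t\beta_{Z_t}(xk_te^{sZ_t})\,ds .
\]
By dominated convergence, in probability,
\[
t^{-1}\Var_m(\chi_t)\to v_\chi:=\int_\R\big(\beta_\rho(\cdot\,e^{s\rho}),\beta_\rho\big)\,ds\ge0 .
\]

We claim that the covariance of $S_t$ and $\chi_t$ under $m$ is $o(t)$ in probability. Consider one component $I$ of the coefficients of $\beta$. It has mean zero in each $Y_j$, $j\in I$. By \eqref{mixing} on these factors, its covariance with a translate of $\phi_i$ decays exponentially in the distance measured in $X_I$. Integrating along the chord, we see that on $\mathcal G_t$ this component contributes at most $C\sum_ie^{-D_i/C}$. Here $D_i$ is the distance in $X_I$ from $y_{iL}$ to the chord.

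Let $H^I$ be the component of $H$ in the Cartan subspace of $X_I$. On $\mathcal G_t$, convexity gives
\[
D_i\ge\operatorname{dist}(H^I_{iL},\R H^I_t)-2R .
\]
The bridge $H^I_s-\frac stH^I_t$ is independent of $H^I_t$, and $X_I$ has rank at least two. So $\operatorname{dist}(H^I_s,\R H^I_t)$ stochastically dominates $\sqrt{s(t-s)/t}\,|\mathcal N|$. The expected number of indices $i$ for which this distance is less than $3R$ is therefore $o(t)$. The claim follows.

\emph{Step 3: convergence.} On $\mathcal G_t$, apply Lemma \ref{tracks}(a) to the two tracks formed by the path and by its chord. The cumulants of order $q\ge3$ of $S_t-\chi_t$ under $m$ are $O(tR^{q-1})=o(t^{q/2})$. Together with Step 2, this shows that the conditional law given $y$ of
\[
t^{-1/2}\big(S_t-m(S_t)-\chi_t\big)
\]
converges in probability to a fixed centered Gaussian law. The conditional mean $m(S_t)=\sum_im(\phi_i)$ is a sum of bounded centered i.i.d.\ variables. Therefore
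\[
t^{-1/2}(S_t-\chi_t)\to\mathcal N(0,v_S+v_\chi),\qquad v_S=\lim_{t\to\infty}t^{-1}\|S_t\|_2^2 .
\]
By \eqref{approx}, the upper and lower limits of $\|Q_t\|_2/\sqrt t$ are within $\epsilon$ of $\sqrt{v_S}$. Letting $\epsilon\to0$, we find that $v_Q=\lim t^{-1}\|Q_t\|_2^2$ exists and is finite, and that $A_t/\sqrt t\to\mathcal N(0,v_Q+v_\chi)$.

\emph{Step 4: positivity.} For an integer $n$, the variable $Q_n$ differs from $\sum_{0\le i<n}A_1\circ\theta_i$ by a function of $w_0,w_1,\dots,w_n$. Given these points the summands are independent, so
\[
v_Q\ge\E\big(\Var(A_1\mid w_0,w_1)\big).
\]
The diffusion $(w_t,\int_{w[0,t]}\eta)$ on $X\times\R$ satisfies H\"ormander's condition above every point where $\omega\ne0$. Started there, it has an absolutely continuous law at time $1$. Such points have positive volume, hence $v_Q>0$.
\end{proof}

\subsection{Limit theorem in the rank two regime}

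\begin{proof}[Proof of Theorem \ref{main}(i)]
By (ii), the area of $\omega_b+d\beta$ is negligible at scale $t^{3/4}$. Fix $P$, and let $\Fl^x$ refer to $\omega_P$. Then
\[
A_t(\omega_P)=\sum_{i=0}^{T-1}A_{t/T}(\omega_P)\circ\theta_{t_i}+\Fl^x(y_{t_0},\dots,y_{t_T}).
\]
The sum is $O(\sqrt t)$ in $L^2$, by \eqref{centered} and \eqref{gap}.

Let $(U_s,V_s)$ be the coordinates of the projection of $H_s$ on $\fa_P$. Thus $U$ is a Brownian motion with drift $|\rho_P|$, and $V_s=\langle B_s,\nu_P\rangle$. Let $H_i'$ be obtained from $H_{t_i}$ by replacing $U_{t_i}$ with $U_i'=\max_{k\le i}U_{t_k}$, and put $z_i=n_\infty e^{H_i'}o$. On $\mathcal G_t$ we have $0\le U_i'-U_{t_i}\le R$, hence $d(y_{t_i},z_i)\le2R$. Lemma \ref{tracks}(b), applied conditionally on $y$, gives
\[
t^{-3/4}\big(A_t(\omega_P)-\Fl^x(z)\big)\to0\quad\text{in probability}.
\]

The polygon $z$ lies in the flat $n_\infty e^{\fa}o$. On this flat $\omega_P^x$ equals $f_P(x'e^{H(u,v)})\,du\wedge dv$, where $x'=xn_\infty$. Since $x$ has law $m$ and is independent of $y$, the same is true of $x'$.

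The projection of the broken line on $\fa_P$ is a graph over the $u$-axis, with some vertical segments. By Green's formula,
\[
t^{-3/4}\Fl^x(z)=\mathcal W_{P,t}(\Psi_{P,t})(x'),
\]
where $\Psi_{P,t}$ is the signed indicator function of the rescaled region between this graph and its chord. For a continuous function $\gamma$ on $[0,1]$ with $\gamma_0=0$, put
\[
\Psi[\gamma](s,v)=\mathbf 1_{[0,1]}(s)\big(\mathbf 1_{v<s\gamma_1}-\mathbf 1_{v<\gamma_s}\big),
\qquad
\|\Psi[\gamma]\|_2^2=\int_0^1|\gamma_s-s\gamma_1|\,ds .
\]

The process $\tilde B_s=B_{ts}/\sqrt t$, $0\le s\le1$, is a standard Brownian motion for every $t$. Let $\gamma^P=\langle\tilde B,\nu_P\rangle$. The rescaled graph has vertices $(U_i'/(t|\rho_P|),\gamma^P_{i/T})$, and
\[
\max_i\Big|\frac{U_i'}{t|\rho_P|}-\frac iT\Big|\to0\quad\text{in probability}.
\]
The modulus of continuity of $\gamma^P$ has a fixed law. It follows that $\|\Psi_{P,t}-\Psi[\gamma^P]\|_2\to0$ in probability. By \eqref{young},
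\[
\frac{A_t}{t^{3/4}}-\sum_P\mathcal W_{P,t}(\Psi[\gamma^P])(x')\to0\quad\text{in probability}.
\]

The law of $(\tilde B,x')$ is the product of the Wiener measure and $m$, whatever $t$. We may therefore apply Proposition \ref{noise} for each fixed path $\tilde B$, and then use dominated convergence. With $b_s=\tilde B_s-s\tilde B_1$, this gives
\begin{equation}\label{char}
\lim_{t\to\infty}\E\big(e^{i\lambda A_t/t^{3/4}}\big)
=\E\exp\Big(-\frac{\lambda^2}2\sum_P\kappa_P\int_0^1|\langle b_s,\nu_P\rangle|\,ds\Big),
\end{equation}
which is the announced convergence.
\end{proof}

\subsection{Arbitrary starting points}\label{start}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $w'$ start at a fixed point. Brownian motion on the compact manifold $M$ converges to equilibrium in total variation. So $w'$ can be coupled with the stationary process $w$ in such a way that their projections agree after a finite random time $\tau$. Translating $w'$ by an element of $\Gamma$ does not change its area, and we may assume that $w'_t=w_t$ for $t\ge\tau$. For such $t$, the two areas differ by a variable which does not depend on $t$, plus the flux of $\omega$ through the triangle $(w_0',w_0,w_t)$.

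For $\omega_b$ this flux is bounded. This proves (ii) for harmonic forms, for which $\omega=\omega_b$.

For (i), let $\Fl^x$ refer to the centered form $\omega-\omega_b$. Since $d(w_0,w_0')$ is finite and does not depend on $t$, it suffices to show that, for every $a>0$,
\begin{equation}\label{sup}
t^{-3/4}\sup_{d(o,z)\le a}|\Fl^x(z,o,y_t)|\to0\quad\text{in probability}.
\end{equation}
Work on $\mathcal G_t$, and let $o=c_0,c_1,\dots,c_T=y_t$ be equally spaced points on the chord. Apply Lemma \ref{tracks}(b) to the tracks $(z,o,c_2,\dots,c_T)$ and $(c_0,\dots,c_T)$. It gives
\[
\|\Fl^x(z,o,y_t)\|_{L^q(m)}\le C_qt^{13/20},
\]
uniformly in the ball. By the bound on the area of cones, $z\mapsto\Fl^x(z,o,y_t)$ is $Ct$-Lipschitz there. A $t^{-1}$-net of the ball has $O(t^{\dim X})$ points. The supremum in \eqref{sup} thus has $L^q(m)$ norm $O(t^{13/20+(\dim X)/q})$, and we conclude by taking $q>10\dim X$.
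\end{proof}

\subsection{The Airy formula, examples and windings}

\begin{proof}[Proof of Corollary \ref{airy}]
The only possible rank two factor is $M$ itself, which gives the first assertion. The formula follows from \eqref{char}, by taking $z=\kappa\lambda^2/2$ in the following identity of Shepp and Rice \cite{Shepp,Rice} for a real standard Brownian bridge:
\[
\E\big(e^{-z\int_0^1|b_s|ds}\big)=\sqrt{\frac\pi2}\,(2z)^{1/3}\sum_{j\ge1}\frac1{a_j}\,e^{-a_j(2z)^{2/3}/2},\qquad z>0 .
\qedhere
\]
\end{proof}

\begin{example}\label{grass}
Let $X=HG_{n,2}$, $n\ge4$, with the metric of \cite{BDW}. In orthonormal coordinates on $\fa$, the positive roots $r_i$, $2r_i$ and $r_1\pm r_2$ have multiplicities $2(n-4)$, $1$ and $2$. Thus $\rho=(n-1,n-3)$ and $|W|=8$, and \eqref{constants} gives
\[
\kappa=\frac{\sqrt{(n-1)^2+(n-3)^2}}{(n-1)(n-2)}\,\|\omega_M\|^2 .
\]
Cocompact lattices with non-invariant classes of degree two exist by \cite[Chapter VIII]{BoWa}. On such a quotient, adding any non-zero element of $\mathcal H_M$ to the K\"ahler form changes the order of the area from $t^{1/2}$ to $t^{3/4}$. On compact quotients of $HG_{n,k}$ of rank $k\ne2$, every closed two-form has a Gaussian limit.
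\end{example}

\begin{example}
Let $X$ be the product of two hyperbolic planes of curvature $-1$. Then $\kappa=2\sqrt2\,\|\omega_M\|^2$. For a product of two surfaces of genera $g_1$ and $g_2$, the space $\mathcal H_M$ has dimension $4g_1g_2$. For an irreducible lattice its dimension is the Euler characteristic minus $4$, which is positive after passing to a finite cover.
\end{example}

\begin{remark}
Suppose that $\omega$ is the curvature of a connection on a circle bundle over $M$. Lift $w$ horizontally, and measure its fiber angle continuously against parallel transport along the chord. Up to sign, this angle is $A_t$. Theorem \ref{main} therefore gives the asymptotic windings of the horizontal Brownian motion in every circle bundle over $M$. The exponent $3/4$ and the Gaussian mixture recall the random walks in random scenery of Kesten and Spitzer \cite{KS}. Here the scenery is a deterministic periodic form, and the winding number around the points of the flat takes the place of the local time.
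\end{remark}

\begin{thebibliography}{99}

\bibitem{BDW} F. Baudoin, N. Demni, J. Wang, \emph{Generalized stochastic areas, winding numbers, and hyperbolic Stiefel fibrations}, Int. Math. Res. Not. (2023).

\bibitem{Book} F. Baudoin, N. Demni, J. Wang, \emph{Stochastic areas, horizontal Brownian motions, and hypoelliptic heat kernels}, arXiv:2212.07483.

\bibitem{BR} F. Baudoin, A. Reber, \emph{Geometric functionals of Brownian motion on Hermitian symmetric spaces of non-compact type}, arXiv:2605.28377.

\bibitem{BW} F. Baudoin, J. Wang, \emph{Stochastic areas, winding numbers and Hopf fibrations}, Probab. Theory Related Fields 169 (2017).

\bibitem{BEG} M. Bj\"orklund, M. Einsiedler, A. Gorodnik, \emph{Quantitative multiple mixing}, J. Eur. Math. Soc. 22 (2020); arXiv:1701.00945.

\bibitem{BG} M. Bj\"orklund, A. Gorodnik, \emph{Central limit theorems for group actions which are exponentially mixing of all orders}, J. Anal. Math. 141 (2020).

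\bibitem{BH} M. Bj\"orklund, T. Hartnick, \emph{Biharmonic functions on groups and limit theorems for quasimorphisms along random walks}, Geom. Topol. 15 (2011).

\bibitem{BoWa} A. Borel, N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, Ann. of Math. Stud. 94, 1980.

\bibitem{BM} M. Burger, N. Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. 12 (2002).

\bibitem{CO} J.-L. Clerc, B. \O rsted, \emph{The Gromov norm of the Kaehler class and the Maslov index}, Asian J. Math. 7 (2003).

\bibitem{DT} A. Domic, D. Toledo, \emph{The Gromov norm of the Kaehler class of symmetric domains}, Math. Ann. 276 (1987).

\bibitem{Duf} D. Dufresne, \emph{The distribution of a perpetuity, with applications to risk theory and pension funding}, Scand. Actuar. J. (1990).

\bibitem{GL} Y. Guivarc'h, Y. Le Jan, \emph{Asymptotic winding of the geodesic flow on modular surfaces and continuous fractions}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

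\bibitem{KeSa} D. Kelmer, P. Sarnak, \emph{Strong spectral gaps for compact quotients of products of $\mathrm{PSL}(2,\R)$}, J. Eur. Math. Soc. 11 (2009).

\bibitem{KS} H. Kesten, F. Spitzer, \emph{A limit theorem related to a new class of self similar processes}, Z. Wahrsch. Verw. Gebiete 50 (1979).

\bibitem{LeJan} Y. Le Jan, \emph{The central limit theorem for the geodesic flow on noncompact manifolds of constant negative curvature}, Duke Math. J. 74 (1994).

\bibitem{LS} V. P. Leonov, A. N. Shiryaev, \emph{On a method of calculation of semi-invariants}, Theory Probab. Appl. 4 (1959).

\bibitem{Levy} P. L\'evy, \emph{Wiener's random function, and other Laplacian random functions}, Proc. Second Berkeley Symposium, 1951.

\bibitem{MM} M.-P. Malliavin, P. Malliavin, \emph{Factorisations et lois limites de la diffusion horizontale au-dessus d'un espace riemannien sym\'etrique}, Lecture Notes in Math. 404, 1974.

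\bibitem{MS} P. Mathieu, A. Sisto, \emph{Deviation inequalities for random walks}, Duke Math. J. 169 (2020).

\bibitem{Reber} A. Reber, \emph{Geometric functionals of Brownian motion on Hermitian symmetric spaces of compact type}, arXiv:2612.50137.

\bibitem{Rice} S. O. Rice, \emph{The integral of the absolute value of the pinned Wiener process: calculation of its probability density by numerical integration}, Ann. Probab. 10 (1982).

\bibitem{Shepp} L. A. Shepp, \emph{On the integral of the absolute value of the pinned Wiener process}, Ann. Probab. 10 (1982).

\bibitem{Zu} G. Zuckerman, \emph{Continuous cohomology and unitary representations of real reductive groups}, Ann. of Math. 107 (1978).

\end{thebibliography}

\end{document}
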